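\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Tt}{\mathcal T}
\newcommand{\p}{\mathsf p}
\newcommand{\hm}{\mathrm{hm}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\smm}{\smallsetminus}
\DeclareMathOperator{\Cov}{Cov}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Gaussian fluctuations force conformal invariance]{Gaussian fluctuations force conformal invariance\\ in the dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

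\begin{abstract}
The Kenyon--Okounkov conjecture predicts that dimer height fluctuations are Gaussian, that their covariance is the Green's function of some conformal structure, and that the coupling constant is universal. We show that the first prediction implies the other two on arbitrary weighted planar bipartite graphs. More precisely, if the fluctuations are asymptotically Gaussian with and without a pair of boundary monomers, then, under natural non-degeneracy conditions, the limit is the Gaussian free field with the universal constant, in a conformal structure determined by mean heights. It is even enough that boundary monomers affect only the mean of the field. In multiply connected domains we show that harmonic response to boundary conditions forces the compactified free field. Nothing is assumed about the inverse Kasteleyn operator, and no t-embedding is used.
\end{abstract}

\maketitle
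\tableofcontents

\section{Introduction}

Kenyon proved in~\cite{Ken00,Ken01} that the centered dimer height function in Temperleyan approximations of a simply connected domain converges to the Gaussian free field. For general graphs and boundary conditions, the prediction of Kenyon and Okounkov~\cite{KO} has three parts. The fluctuations should be Gaussian, their covariance should be proportional to the Green's function of \emph{some} conformal structure, and the coefficient should not depend on the model:
\begin{equation}\label{eq:gff}
 \EE\,\phi(z)\phi(z')=\tfrac1\pi\,\Gg(z,z'),\qquad \Gg(z,z')\sim-\tfrac1{2\pi}\log|z-z'|.
\end{equation}
Below, the Gaussian free field $\phi$ always has zero boundary conditions and this normalization. In a domain $\Omega$ with outer boundary $B_0$ and inner boundaries $B_1,\dots,B_n$ one expects the \emph{compactified free field} $\phi+\sum_jc_j\hm_j$, see~\cite[Lecture~24]{Gor}. Here $\hm_j$ is the harmonic measure of $B_j$, and the vector $c$ is independent of $\phi$, takes values in $\ZZ^n+c_0$ for some \emph{shift} $c_0$, and has weights
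\begin{equation}\label{eq:dg}
 \exp\bigl(-\tfrac\pi2\,c\cdot Qc\bigr),\qquad Q_{ij}=\int_\Omega\nabla\hm_i\cdot\nabla\hm_j .
\end{equation}

These predictions are known in many settings, among them periodic graphs~\cite{KOS}, Temperleyan graphs whose random walk converges to Brownian motion~\cite{BLR}, and lozenge tilings of polygons~\cite{Hua,BGG}. In each case the conformal structure is supplied by special features of the model.

The closest model-independent results start from Kenyon's determinantal identities for height correlations. Chelkak, Laslier and Russkikh~\cite{CLR1,CLR2} identified the limit in simply connected domains without knowing the boundary conditions of the inverse Kasteleyn operator $K^{-1}$. Chelkak and Deiman~\cite{CD} treated doubly connected domains, and Basok~\cite{Bas} treated all bordered Riemann surfaces. These works require $K^{-1}$ to converge, in a suitable gauge and along subsequences, to a holomorphic kernel with a prescribed singularity. Thus the conformal structure and the constant in~\eqref{eq:gff} are part of the input. The continuum characterizations of the free field in~\cite{BPR,AP} also take harmonic functions as given.

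The goal of this work is to obtain the conformal structure and the constant as \emph{conclusions}, from qualitative assumptions on the height function alone.

\subsection{Main result: Gaussian limits}

Let $G_k$ be finite simple connected plane bipartite graphs with positive edge weights, in which every edge belongs to a dimer cover. No bounds on degrees or weights are imposed. Fix a boundary edge $e_0$ and order the boundary vertices counterclockwise from it. Fix non-decreasing maps $\xi\mapsto w_k(\xi)$ and $\xi\mapsto b_k(\xi)$ from $(0,1)$ to the white and black boundary vertices. We require that for $\xi<\eta$ and large $k$ both $w_k(\xi),b_k(\xi)$ strictly precede both $w_k(\eta),b_k(\eta)$.

Let $h$ be the height function with integer increments, and let $\kappa$ denote joint cumulants. For $\xi\ne\eta$ we write $\Delta_{\xi\eta}$ for the change of a quantity when $G_k$ is replaced by $G_k-w_k(\xi)-b_k(\eta)$. For example, if $\xi<\eta$, then $\Delta_{\xi\eta}\EE h(x)$ is the probability that the double-dimer path from $w_k(\xi)$ to $b_k(\eta)$ separates the face $x$ from $e_0$.

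Call a function $\p_{\xi\eta}$ \emph{non-degenerate} if it extends continuously to $[0,1]^2$ with $\p_{\xi\xi}=0$ and $\p_{01}=1$, and $0<|\p_{\xi\eta}|<1$ for distinct $\xi,\eta\in(0,1)$.

\begin{thma}\label{thm:A}
Let $G_k$ be drawn in the closed unit disc $\overline\DD$ with outer boundary $\partial\DD$, so that the diameters of the inner faces tend to zero uniformly and $w_k(\xi),b_k(\xi)\to e^{2\pi i\xi}$. Put $D_{\xi\eta}=\overline\DD\smm\{e^{2\pi i\xi},e^{2\pi i\eta}\}$. Assume the following for all $\xi\neq\eta$.
\begin{enumerate}
\item If $m\ge3$ and faces $x_k^1,\dots,x_k^m$ converge to distinct points of $D_{\xi\eta}$, then $\kappa(h(x_k^1),\dots,h(x_k^m))\to0$, both on $G_k$ and on $G_k-w_k(\xi)-b_k(\eta)$.
\item On $G_k$, the covariance $\Cov(h(x_k),h(y_k))$ is bounded if $x_k,y_k$ converge to distinct points of $\DD$.
\item $\Delta_{\xi\eta}\EE h$ converges, locally uniformly on $D_{\xi\eta}$, to a continuous function $\p_{\xi\eta}$ which equals $1_{\xi<\zeta}-1_{\eta<\zeta}$ at $e^{2\pi i\zeta}$. It is non-degenerate at each point of $\DD$.
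\end{enumerate}
Then there is a homeomorphism $\Phi:\DD\to\DD$ such that, whenever the faces $x_k^i$ converge to distinct points $p_i\in\DD$,
\[
 \EE\prod_{i=1}^m\bigl(h(x_k^i)-\EE h(x_k^i)\bigr)\longrightarrow\EE\prod_{i=1}^m\phi(\Phi(p_i)).
\]
\end{thma}

The covariance is not assumed to converge or to be logarithmic. The statement is special to the planar dimer model: interacting dimers have Gaussian limits with other constants~\cite{GMT}.

\subsection{Main result: graphs without a drawing}

Theorem~\ref{thm:A} follows from a result which assumes neither Gaussianity nor a drawing. Its hypothesis is that boundary monomers only shift the field.

\begin{thma}\label{thm:B}
Assume the following.
\begin{enumerate}
\item For every $m\ge3$, with the maximum taken over all inner faces,
\[
 \max_{x^1,\dots,x^m}\iint\bigl|\Delta_{\xi\eta}\kappa(h(x^1),\dots,h(x^m))\bigr|\,d\xi\,d\eta\longrightarrow0 .
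\]
\item For some faces $x_k^0$, the function $\Delta_{\xi\eta}\EE h(x_k^0)$ converges pointwise to a non-degenerate limit.
\end{enumerate}
Then there are maps $\Phi_k$ from the inner faces of $G_k$ to $\overline\DD$ with the following properties. Their images become dense, and the distances between images of adjacent faces tend to zero uniformly. If $\Phi_k(x_k^i)\to z_i$ with distinct $z_i\in\DD$, then
\[
 \EE\prod_{i=1}^m\bigl(h(x_k^i)-\EE h(x_k^i)\bigr)\longrightarrow\EE\prod_{i=1}^m\phi(z_i).
\]
\end{thma}

The maps are explicit: $\Phi_k(x)$ is the point whose harmonic measure best approximates $\Delta_{\xi\eta}\EE h(x)$.

\subsection{Main result: multiply connected domains}

Let $\Omega$ be bounded by analytic curves $B_0,\dots,B_n$, and parametrize $B_0$ counterclockwise by $[0,1]$. For $\xi<\eta$ let $\hm_{\xi\eta}=-\hm_{\eta\xi}$ be the harmonic measure of the arc $[\xi,\eta]$. Let $G_k$ be drawn in $\overline\Omega$ with outer boundary $B_0$, so that $B_j$ bounds a face $o_j$ for $j\geq1$. Assume that the diameters of the other inner faces tend to zero uniformly and that $w_k(\xi),b_k(\xi)\to\xi$. Put
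\[
 c_j=h(o_j),\qquad \varphi(x)=h(x)-\sum_jc_j\hm_j(x),
\]
and let $\EE_u$ denote expectation under the dimer measure reweighted by $e^{u\cdot c}$.

\begin{thma}\label{thm:C}
Assume that the height function responds harmonically to boundary monomers and to the heights of the holes, in the following sense.
\begin{enumerate}
\item If each $x_k^i$ is a hole or converges to a point of $\overline\Omega\smm\{\xi,\eta\}$, then
\[
 \Delta_{\xi\eta}\kappa\bigl(\varphi(x_k^1),h(x_k^2),\dots,h(x_k^m)\bigr)-1_{m=1}\hm_{\xi\eta}(x_k^1)\longrightarrow0 .
\]
\item If $x_k\to z\in\Omega$ and $u\in\RR^n$, then $\EE_u\varphi(x_k)-\EE\varphi(x_k)\to0$.
\end{enumerate}
Then every subsequence has a further subsequence and a shift $c_0$ for which the following holds. The centered hole heights converge in law to the centered version of~\eqref{eq:dg}, and the centered height correlations at distinct points of $\Omega$ converge to those of the compactified free field with the shift $c_0$.
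\end{thma}

Here the conformal structure is given. Gaussianity of $\varphi$, the constant, the independence of $\varphi$ and $c$, and the law~\eqref{eq:dg} are all derived. In contrast with~\cite[Theorem~A]{Bas}, no limiting kernel is assumed and no sign-indefinite twist appears.

Like the results of~\cite{Bas}, our theorems are criteria, and we do not verify their hypotheses for new lattices. Some hypothesis is needed, since near-critical dimers have non-Gaussian limits~\cite{BMR}.

\subsection{Discussion of the proof}

The generating function $\EE e^{sh(x)}$ vanishes only when $e^s<0$. In the limit, its logarithmic derivative and the boundary values of the twisted kernel $K^{-1}$ have jumps across this ray. The proof has three ingredients.

First, the jump of the boundary kernel has rank one. If monomers only shift the field, this forces $\xi\mapsto\exp(-2\pi i\Delta_{\xi\eta}\EE h(x))$ to be a M\"obius function of one boundary coordinate, the same for all $x$. This gives the conformal structure.

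Second, $\Cov(h(x),h(y))$ is a weighted sum of the velocities with which the zeros move under a tilt at $y$. Each velocity satisfies a maximum principle in $y$. We show that it is asymptotically harmonic and compute its normal derivative from the boundary kernel. The constant $1/\pi$ then comes from the Stieltjes inversion formula.

Third, a bilinear identity shows that zeros escaping to $0$ or $\infty$ contribute nothing.

Several tools are borrowed. Twisted Kasteleyn operators were used for height functions by Dub\'edat~\cite{Dub}. The bilinear identities are of the kind used by Kuo~\cite{Kuo}, and the maximum principle is the one behind the T-graphs of Kenyon and Sheffield~\cite{KS}. Lemma~\ref{lem:zero} is a relative of real-rootedness on the cylinder~\cite{CPS} and of the Harnack property~\cite{KOS}; its proof is an angle count as in~\cite{KLRR}. We also use the half-relaxed limits of Barles and Perthame~\cite{BP}.

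\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects facts valid on every graph. Section~\ref{sec:cov} computes the covariance from the boundary response. Section~\ref{sec:proof} proves Theorems~\ref{thm:B}, \ref{thm:A} and~\ref{thm:C}, in this order.

\section{Preliminaries on twisted Kasteleyn operators}\label{sec:prelim}

\subsection{Cells and tilts}

We often omit the index $k$. Our standing assumption implies that faces are bounded by cycles and that $G-w-b$ has a dimer cover for all white $w$ and black $b$, see~\cite[Section~4.1]{LP}.

Mark a point just outside each boundary edge and call it an \emph{outer cell}. A \emph{cell} is an inner face or an outer cell. A \emph{path} moves between cells by crossing edges. Let $o$ be the outer cell at $e_0$. For each cell $v$ fix a simple path from $o$ to $v$, called its \emph{cut}, and let $\varepsilon_v(e)\in\{0,\pm1\}$ be its signed intersection with the edge $e$.

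For a set of edges $M$ put $h_M(v)=\sum_{e\in M}\varepsilon_v(e)$. The sign is chosen so that removing boundary vertices $w$ and $b$, with $w$ before $b$, raises $h$ by one on the outer cells between them. For a vertex set $A$ and a \emph{tilt} $t=\sum t_v\delta_v$ put
\[
 Z_A(t)=\sum_{M\text{ covers }G-A}\operatorname{weight}(M)\exp\Bigl(\sum_vt_vh_M(v)\Bigr),\qquad \partial_v=\frac{\partial}{\partial t_v}.
\]
A real tilt is a change of the positive edge weights.

Write $A'\succ A$ if the two sets differ in exactly two boundary vertices, and passing from $A$ to $A'$ raises $h$ by one on the outer cells between them. Superimpose two independent covers and flip each loop. This shows that, for real $t$,
\begin{equation}\label{eq:mono}
 \Cov_{A,t}(h(v),h(v'))\ge0,\qquad 0\le\EE_{A',t}h(v)-\EE_{A,t}h(v)\le1\quad\text{if }A'\succ A .
\end{equation}
In particular $\Delta_{\xi\eta}\EE_th(v)$ is non-increasing in $\xi$ and non-decreasing in $\eta$.

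Let $K(t)$ be the Kasteleyn matrix with real signs and tilted weights, and let $P=\det K=\pm Z_\varnothing$. Let $K_A$ be $K$ with the vertices of $A$ deleted. If $A$ lies on the boundary, then $\det K_A=\pm Z_A$. If $A$ consists of boundary vertices and one further vertex of an inner face $x$, then
\begin{equation}\label{eq:minor}
 \det K_A(t+i\pi\delta_x)=\pm Z_A(t).
\end{equation}
Indeed, a loop formed by two covers of $G-A$ encloses an odd number of vertices exactly when it encloses $x$.

For $w=w(\xi)$ and $b=b(\eta)$ define
\[
 S_{\xi\eta}=K(0)^{-1}(b,w),\qquad \Ee^k_{\xi\eta}(t)=K(t)^{-1}(b,w)/S_{\xi\eta}.
\]
The derivatives of $\log\Ee^k_{\xi\eta}$ at $0$ are the differences $\Delta_{\xi\eta}\kappa$.

\subsection{A zero-free region}

Put $\vartheta^\pm(t)=\sum_v(\Im t_v)^\pm$ and $\Tt=\{t:\vartheta^+<\pi,\ \vartheta^-<\pi\}$.

\begin{lemma}\label{lem:zero}
If $G-A$ has a dimer cover, then $Z_A\ne0$ on $\Tt$. If moreover $A'\succ A$ and $G-A'$ has a dimer cover, then
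\begin{equation}\label{eq:sector}
 -\vartheta^-\le\arg(Z_{A'}/Z_A)\le\vartheta^+\qquad\text{on }\Tt .
\end{equation}
\end{lemma}

\begin{proof}
We prove the first claim for all plane bipartite multigraphs with a dimer cover, with cells replaced by arbitrary points off the graph. Place the charge $\Im t_v$ at each $v$ and the opposite of the total charge at $o$. The absolute values of the charges add up to less than $2\pi$.

We use induction on the number of edges. We may assume that the graph is connected, has at least two edges, and has no edge unused by covers. By induction the cofactor of every edge is non-zero. So if $\det K=0$, the adjugate has rank one, and $K$ has a null vector $f$ which vanishes at no black vertex.

At a white vertex the numbers $V_e=K_ef(b_e)$ add up to zero. To its corner between consecutive edges $e,e'$ assign $\alpha=|\arg(-V_e/V_{e'})|\in[0,\pi]$. The $V_e$ do not lie in an open half-plane, so $\sum(\pi-\alpha)\ge2\pi$ around the vertex. By Euler's formula, the sum of all the $\alpha$ is at most $\pi(\#\text{faces}-2)$.

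Now take a face of total charge $\vartheta$. By the Kasteleyn condition, the product of $-V_e/V_{e'}$ over its white corners is a positive multiple of $-e^{\pm i\vartheta}$. So these corners contribute at least $\pi-|\vartheta|$. Summing over faces gives a contradiction.

For~\eqref{eq:sector}, join the two boundary vertices in the outer face without crossing any cut. Use a new edge if their colors differ and a new vertex of degree two otherwise. Add the tilt $i\psi$ at an outer cell between them. The first claim gives $Z_A+\lambda e^{i\psi}Z_{A'}\ne0$ for all $\lambda>0$ and $\vartheta^--\pi<\psi<\pi-\vartheta^+$, which is~\eqref{eq:sector}.
\end{proof}

By Montel's theorem, real multiples of the ratios in~\eqref{eq:sector}, restricted to a fixed number of variables, form a normal family on $\Tt$, with $\infty$ allowed as a limit. Moreover, $\log\Ee^k_{\xi\eta}$ is locally bounded on $\Tt$. Hence the differences $\Delta_{\xi\eta}\kappa$ of order $m$ are bounded by a constant depending only on $m$.

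\subsection{Maximum principle}

For functions $f$ on black and $g$ on white vertices put
\[
 I(f,g)(v)=\sum_e\varepsilon_v(e)\,g(w_e)K_ef(b_e).
\]
Then $\partial_vK^{-1}(b,w)=-I\bigl(K^{-1}(\cdot,w),K^{-1}(b,\cdot)\bigr)(v)$.

Say that a real function $U$ on cells \emph{satisfies the maximum principle} if every cell $v$ is joined to an outer cell by a path on which $U\ge U(v)$, and also by a path on which $U\le U(v)$. We call these paths \emph{ascending} and \emph{descending}. The principle holds \emph{off $x$} if the paths may also end at $x$. On a fixed graph these properties are preserved under limits.

\begin{lemma}\label{lem:max}
Let $K$ be real and non-zero on every edge. Let $f,g$ be real and nowhere zero, with $Kf$ and $gK$ supported on the boundary. If the Kasteleyn sign condition holds at all inner faces (except $x$), then $I(f,g)$ satisfies the maximum principle (off $x$).
\end{lemma}

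\begin{proof}
The flow $g(w_e)K_ef(b_e)$ is non-zero and has no divergence at interior vertices, and it gives the increments of $I(f,g)$. At a local extremum it would alternate in sign around a face of degree $2d$, so its product would have sign $(-1)^d$. The Kasteleyn condition gives the sign $(-1)^{d+1}$.
\end{proof}

No entry of $K^{-1}$ vanishes for generic weights. Perturbing the weights and the coefficients, we conclude that for real $t$ and $a_i$
\begin{equation}\label{eq:maxneutral}
 \sum_ia_i\Delta_{\xi_i\eta}\EE_th\quad\text{satisfies the maximum principle.}
\end{equation}

\subsection{The jump of the boundary kernel}

Consider tilts supported on a fixed number of cells, one of which is an inner face $x=x_k$. Suppose that $\Ee^k_{\xi\eta}\to\Ee_{\xi\eta}$ on $\Tt$ for the pairs used below, and that the limits extend continuously to
\[
 \Ee^+_{\xi\eta}(t)=\Ee_{\xi\eta}(t+i\pi\delta_x),\qquad t\text{ real}.
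\]
Fix a black vertex $b_x$ of $x$, let $g=K(t+i\pi\delta_x)^{-1}(b_x,\cdot)$, and put
\[
 F_k(t)=\frac{g(w(\xi))}{g(w(\xi'))}\,\frac{S_{\xi'\eta}}{S_{\xi\eta}},\qquad
 R_k(t)=\Ee^k_{\xi\eta}(t+i\pi\delta_x)-F_k(t)\,\Ee^k_{\xi'\eta}(t+i\pi\delta_x).
\]

\begin{lemma}\label{lem:jump}
\textup{(i)} If $\Im\Ee^+_{\xi'\eta}$ does not vanish, then, locally uniformly in real $t$ and with all derivatives,
\[
 F_k\to F=\Im\Ee^+_{\xi\eta}/\Im\Ee^+_{\xi'\eta},\qquad R_k\to\Ee^+_{\xi\eta}-F\Ee^+_{\xi'\eta}.
\]
The same holds with the colors exchanged.

\textup{(ii)} If $\crr_k=S_{\xi\eta}S_{\xi'\eta'}/(S_{\xi'\eta}S_{\xi\eta'})$ has a finite non-zero limit $\crr$, then for all real $t$
\begin{equation}\label{eq:rankone}
 \crr\cdot\Im\Ee^+_{\xi\eta}\,\Im\Ee^+_{\xi'\eta'}=\Im\Ee^+_{\xi'\eta}\,\Im\Ee^+_{\xi\eta'} .
\end{equation}
Such a limit exists if the four imaginary parts do not vanish.
\end{lemma}

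\begin{proof}
Write $w,w',b$ for the three boundary vertices. By Jacobi's formula for minors of an inverse and by~\eqref{eq:minor}, $F_k$ and $R_k$ are real multiples of $Z_{wb_x}/Z_{w'b_x}$ and $Z_{ww'bb_x}/Z_{w'b_x}$. (The function $R_k$ may vanish identically.) So both are real for real $t$ and form normal families on $\Tt$.

Suppose that $F_k$ has a finite subsequential limit $F$. Pass to the limit in the definition of $R_k$ on $\Tt\cap(\Tt-i\pi\delta_x)$. The limit of $R_k$ is finite there, hence on $\Tt$. Letting $t$ become real gives $\lim R_k=\Ee^+_{\xi\eta}-F\Ee^+_{\xi'\eta}$, and therefore $\Im\Ee^+_{\xi\eta}=F\Im\Ee^+_{\xi'\eta}$. If $F_k\to\infty$, the same argument applied to $R_k/F_k$ gives $\Im\Ee^+_{\xi'\eta}\equiv0$.

This proves (i). It also proves (ii), because replacing $\eta$ by $\eta'$ multiplies $F_k$ by $\crr_k$.
\end{proof}

\section{Covariance from the boundary response}\label{sec:cov}

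Let $\Omega$ be as in Theorem~\ref{thm:C}, with $n=0$ allowed. Let $\widehat\Omega$ be $\overline\Omega$ with each of $B_1,\dots,B_n$ collapsed to a point. Put $H=(\hm_1,\dots,\hm_n)$, and let $\partial_\nu$ be the inward normal derivative on $B_0$. Boundary parameters are taken in a fixed countable dense set $\Xi\subset(0,1)$.

In this section we are given maps $\Phi_k$ from cells to $\widehat\Omega$, and we write $v_k\to z$ for $\Phi_k(v_k)\to z$. We assume the following.
\begin{enumerate}
\item[(E1)] The images become dense, and the distances between images of cells sharing a vertex tend to zero uniformly. Outer cells approach $B_0$, those at $w_k(\xi)$ and $b_k(\xi)$ tend to $\xi$, and there are inner faces $o_j$ with $\Phi_k(o_j)=B_j$.
\item[(E2)] Fix a closed rectangle in $\Omega$ and $\delta>0$. For large $k$, a left-right and a top-bottom crossing of it by paths share a cell, provided that each stays $\delta$ away from the other two sides. (Crossings are understood up to one step.)
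\item[(E3)] If $v_k^i\to z_i\in\widehat\Omega\smm\{\xi,\eta\}$ and $t=\sum t_i\delta_{v^i_k}\in\Tt$, then
\[
 \Ee^k_{\xi\eta}(t)\longrightarrow\Psi_{\xi\eta}(u)\exp\Bigl(\sum t_i\hm_{\xi\eta}(z_i)\Bigr),\qquad u=\sum t_iH(z_i),
\]
for some functions $\Psi_{\xi\eta}$ of $n$ variables. For $n=0$ we have $\Psi_{\xi\eta}=1$.
\end{enumerate}
All tilts below are supported on a fixed number of convergent cells, and $u$ is the associated vector. A function of $u$ is \emph{periodic} if it is invariant under $\pi Q\ZZ^n$.

\subsection{Phases and periods}

For $x_k\to z\in\Omega$ the argument of $\Ee^+_{\xi\eta}$ is
\[
 \theta_{\xi\eta}=\pi\hm_{\xi\eta}(z)+\arg\Psi_{\xi\eta}(u+i\pi H(z)).
\]
The functions $\Psi_{\xi\eta}$ are limits of $\Ee^k_{\xi\eta}$ for tilts at the faces $o_j$. So~\eqref{eq:sector} gives
\begin{equation}\label{eq:theta}
 0<\theta_{\xi'\eta}<\theta_{\xi\eta}<\pi\quad(\xi<\xi'<\eta),\qquad -\pi<\theta_{\xi\eta}<0\quad(\xi>\eta).
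\end{equation}
In particular both parts of Lemma~\ref{lem:jump} apply.

\begin{lemma}\label{lem:period}
The function $\log\Psi_{\xi\eta}(u)-u\cdot Q^{-1}\int_\xi^\eta\partial_\nu H\,|dz|$ is periodic.
\end{lemma}

\begin{proof}
On the universal cover of $\Omega$ choose holomorphic functions $\mathsf A$ and $\mathsf M_\xi$ with $\Im\mathsf A=\pi H$ and $\Im\mathsf M_\xi=\pi\hm_{0\xi}$. Then $e^{\mathsf M_\xi}$ vanishes at $\xi$. Fix a real $u$, distinct $\xi_1,\xi_2,\eta_1,\eta_2$, and non-zero reals $a_{ij}$ with $a_{11}a_{22}/(a_{12}a_{21})=\crr$. Put
\[
 W_{ij}(z)=a_{ij}\Psi_{\xi_i\eta_j}(u+\mathsf A(z))\exp\bigl(\mathsf M_{\eta_j}(z)-\mathsf M_{\xi_i}(z)\bigr).
\]
Identity~\eqref{eq:rankone} at $u+\Re\mathsf A(z)$ says that $\det(W(z)-\overline{W(z')})=0$ for $z=z'$. This determinant is holomorphic in $z$ and anti-holomorphic in $z'$, so it vanishes identically.

Let $z$ tend to a lift of $\eta_1$. The first column of $W(z)$ tends to zero, and the limit $(p,q)$ of the second column satisfies
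\[
 W_{11}(z')\bigl(q-W_{22}(z')\bigr)=W_{21}(z')\bigl(p-W_{12}(z')\bigr)\qquad\text{for all }z'.
\]
The ratio $W_{21}/W_{11}$ has a pole at $\xi_2$, so it is not constant. Hence $(p,q)$ is the same for all lifts. Going around $B_j$ adds $\pm\pi Qe_j$ to $\mathsf A$ and $\mp\pi\int_{\xi_2}^{\eta_2}\partial_\nu\hm_j\,|dz|$ to $\mathsf M_{\eta_2}-\mathsf M_{\xi_2}$. The invariance of $q$ is the claim.
\end{proof}

\subsection{Velocities of the zeros}

Let $x$ be an inner face without boundary vertices, and let $e_x=w_xb_x$ be an edge of $x$. Choose all cuts to avoid $e_x$. In this subsection $t$ is real, and $K$ and $P$ are evaluated at $t+i\pi\delta_x$. For $\xi<\eta$, $w=w(\xi)$ and $b=b(\eta)$ put
\[
 N=K^{-1}(b_x,w_x),\qquad X(v)=\frac{-\partial_vN}{K^{-1}(b,w_x)K^{-1}(b_x,w)},\qquad
 r^k_{\xi\xi'}(v)=\partial_v\log\frac{Z_{w(\xi)b_x}(t)}{Z_{w(\xi')b_x}(t)} .
\]
By~\eqref{eq:minor},
\begin{equation}\label{eq:hirota}
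 P^2\,\partial_vN=\pm X(v)\,Z_{w_xb}(t)\,Z_{wb_x}(t),
\end{equation}
so $X$ is analytic in real $t$, also where $P=0$. For $\xi<\xi'$ the function $r^k_{\xi\xi'}$ takes values in $[0,1]$. On outer cells it is the indicator of the arc from $w(\xi)$ to $w(\xi')$.

\begin{lemma}\label{lem:X}
\textup{(i)} All linear combinations of $X$ and the functions $r^k_{\xi\xi'}$ satisfy the maximum principle off a face $x^*$ containing $e_x$. The function $X$ vanishes on outer cells and has constant sign.

\textup{(ii)} Let $\iota(U)$ be the inward increment of $U$ across a fixed boundary edge at $b$. Then $\iota(X)\ne0$ and $\iota(r^k_{\xi\xi'})=-R_kS_{\xi\eta}\,\iota(X)$.

\textup{(iii)} If $P=0$, then $\partial_xP\ne0$ and $\partial_vP/\partial_xP=X(v)/X(x)\in[0,1]$. The residue of $K^{-1}(b,w)$ in the variable $t_x$ is $1/X(x)$.
\end{lemma}

\begin{proof}
Take generic weights and let $g=K^{-1}(b_x,\cdot)$. Then $X=I(f,g)$ and $r^k_{\xi\xi'}=I(f',g)$, where
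\[
 f=\frac{K^{-1}(\cdot,w_x)}{K^{-1}(b,w_x)\,g(w)},\qquad f'=\frac{K^{-1}(\cdot,w')}{g(w')}-\frac{K^{-1}(\cdot,w)}{g(w)} .
\]
Let $\widetilde K$ be $K$ with $1/N$ subtracted from the entry at $e_x$. Then $g\widetilde K=0$ and $\widetilde Kf=0$. Also $\widetilde Kf'=Kf'$, because $f'(b_x)=0$. The sign condition for $\widetilde K$ fails at exactly one inner face $x^*$. This is $x$ if the modified entry keeps its sign, and the face across $e_x$ otherwise.

Lemma~\ref{lem:max} gives the maximum principle, which passes to all weights by a limit. The flow of $X$ has no divergence at any vertex, so $X$ vanishes on outer cells. Hence $X$ lies between $0$ and $X(x^*)$.

For a boundary edge $e=w''b$, the increment of $I(f,g)$ is $\pm g(w'')K_ef(b)$. We have $g(w)f(b)=1$ and $g(w)f'(b)=-S_{\xi\eta}R_k$, while $g(w'')/g(w)\neq0$ by~\eqref{eq:minor}. This proves (ii).

If $P=0$, the adjugate $K^{\mathrm{adj}}$ has rank one. Its entries at $(b,w_x)$ and $(b_x,w)$ are non-zero by~\eqref{eq:minor}, hence so are those at $(b_x,w_x)$ and $(b,w)$. Thus $N=\infty$ and $x^*=x$. Comparing leading terms in the definition of $X$ gives $X(v)=\partial_vP/K^{\mathrm{adj}}(b,w)$. Since $X\not\equiv0$, we have $X(x)\ne0$, and (iii) follows.
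\end{proof}

Now let $x_k\to z\in\Omega$. By Lemma~\ref{lem:jump}(i), applied with $v$ among the tilted cells,
\begin{equation}\label{eq:r}
 r^k_{\xi\xi'}\longrightarrow r_{\xi\xi'}=\hm_{\xi\xi'}+\ell_{\xi\xi'}(z,u)\cdot H
\end{equation}
locally uniformly on $\widehat\Omega\smm\{\xi,\xi'\}$ and in $t$. The vector $\ell_{\xi\xi'}\in[-1,1]^n$ is continuous in $u$, and periodic by Lemma~\ref{lem:period}.

\begin{prop}\label{prop:Gamma}
The functions $Y_k=\Im\Ee^+_{\xi\eta}\cdot S_{\xi\eta}X$ converge, locally uniformly on $(\Omega\cup B_0)\smm\{z\}$ and in $t$, to a positive harmonic function $\Gamma(z,\cdot\,;u)$ which vanishes on $B_0$. It does not depend on $\xi,\eta$ and is continuous and periodic in $u$. For all $\xi<\xi'<\eta$,
\begin{equation}\label{eq:neumann}
 \partial_\nu\Gamma(z,\eta;u)=\frac{\partial_\nu r_{\xi\xi'}(\eta)}{\cot\theta_{\xi'\eta}-\cot\theta_{\xi\eta}} .
\end{equation}
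\end{prop}

\begin{proof}
We let the tilts $t=t_k$ converge and pass to subsequences freely. By Lemma~\ref{lem:jump}(i), changing $\xi$ or $\eta$ multiplies $Y_k$ by $1+o(1)$. By Lemmas~\ref{lem:X}(ii) and~\ref{lem:jump}(i),
\begin{equation}\label{eq:iota}
 \iota(Y_k)/\iota(r^k_{\xi\xi'})\longrightarrow(\cot\theta_{\xi'\eta}-\cot\theta_{\xi\eta})^{-1}>0 .
\end{equation}
Since $\iota(r^k_{\xi\xi'})\geq0$, we get $Y_k\ge0$ for large $k$.

\emph{Step 1: test functions.} Let $\mathcal R$ be the span of all the functions~\eqref{eq:r}. Call a point of $\Omega$ \emph{good} if, on some closed disc around it, every harmonic polynomial is a uniform limit of elements of $\mathcal R$. We claim that at most $n$ points are not good.

Otherwise there are $n+1$ disjoint closed discs, each carrying a signed measure which annihilates $\mathcal R$ but not all harmonic polynomials. A non-trivial combination of these measures annihilates $H$, and hence every $\hm_{\xi\xi'}$. Its Green potential has zero Cauchy data on $B_0$, so it vanishes outside the discs. Then each of its summands annihilates harmonic polynomials, a contradiction.

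\emph{Step 2: harmonicity.} Fix a small disc $D$ around $z$ whose boundary consists of good points. Let $M_k>0$ be the maximum of $Y_k$ over cells outside $D$, and put $U_k=Y_k/M_k$. By the maximum principle, $U_k\ge1$ somewhere within one step of $\partial D$.

Let the graphs of $U_k$ converge in the Hausdorff metric on $\widehat\Omega\times[0,\infty]$, and let $U_*\le U^*$ be the bottom and the top of the limit. Descending paths of $U_k$ minus a combination of the $r^k$ show that $U_*$ satisfies comparison with harmonic polynomials on small discs. So $U_*$ is superharmonic on the connected set of good points other than $z$, and it is not identically infinite.

We show that $U^*=U_*$ at such a point, which we take as the origin of coordinates $(\mathsf x,\mathsf y)$. Fix a small $\rho$ and numbers $a>a_0$ with $a<U^*(0)$ and $a_0<\inf_{|z'|\le5\rho}U_*(z')$. There are paths $\alpha_k$ on which $U_k>a$, going from near $0$ to the boundary of $[-2\rho,2\rho]^2$. Say that they first reach its right side. They then cross $\Pi=[\rho,2\rho]\times[-3\rho,3\rho]$ from left to right. Put
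\[
 q_\pm=\sin\frac{\pi(\mathsf x-\rho)}\rho\cdot\frac{\sinh(\pi(3\rho\pm\mathsf y)/\rho)}{\sinh6\pi}.
\]
We claim that
\begin{equation}\label{eq:block}
 U_*\ge a_0+(a-a_0)\min(q_+,q_-)\qquad\text{inside }\Pi .
\end{equation}
Suppose that this fails at some point, and approximate $q_\pm$ using Step~1. From one cell near that point we get two descending paths along which, inside $\Pi$,
\[
 a_0\le U_k<a_0+(a-a_0)q_\pm-\delta
\]
for some $\delta>0$. On these paths $q_\pm$ is bounded below. So they stay away from the vertical sides, and one leaves $\Pi$ through the top and the other through the bottom. On both of them $U_k<a$, so they avoid $\alpha_k$. This contradicts (E2) and proves~\eqref{eq:block}.

A superharmonic function is not infinite on an open set, so~\eqref{eq:block} shows that $U^*(0)<\infty$. The mean value inequality gives $U_*(0)\ge a_0+c(a-a_0)$ with an absolute constant $c>0$. Let $\rho\to0$, $a_0\to U_*(0)$ and $a\to U^*(0)$. We obtain $U^*(0)=U_*(0)$.

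Thus $U_k$ converges locally uniformly to a function $U$, which is harmonic by two-sided comparison. At the remaining points of $\Omega\smm\{z\}$ the maximum principle shows that the singularities are removable and that the convergence persists. We have $U>0$, since $U\ge1$ somewhere on $\partial D$.

\emph{Step 3: boundary values.} For any arc $[\xi_1,\xi_2]$ there is a constant $C$ with $U_k\le Cr^k_{\xi_1\xi_2}$ near $\partial D$. By the maximum principle this holds everywhere outside $D$. Taking two disjoint arcs, we see that $U$ vanishes on $B_0$ and that the convergence is uniform up to $B_0$. By Hopf's lemma $\partial_\nu U>0$.

\emph{Step 4: normal derivative.} Write $r=r_{\xi\xi'}$ and fix $\lambda>\partial_\nu U(\eta)/\partial_\nu r(\eta)$. Then $U-\lambda r<0$ in $\Omega$ near $\eta$. Take a small semicircle around $\eta$. Let $r_1,r_2$ be the functions~\eqref{eq:r} of two short boundary arcs around its endpoints.

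For $\epsilon>0$ and large $k$, the function $V=U_k-\lambda r^k-\epsilon(r_1^k+r_2^k)$ is negative near the closed semicircle and non-positive on the outer cells inside it. By the maximum principle $V\le0$ inside. As $V=0$ on the outer cells at $b$, we get $\iota(V)\le0$.

The ratios $\iota(r^k_i)/\iota(r^k)$ are bounded, by Lemmas~\ref{lem:X}(ii) and~\ref{lem:jump}(i). Letting $k\to\infty$ and then $\epsilon\to0$ gives $\limsup\iota(U_k)/\iota(r^k)\le\lambda$. The opposite bound is proved in the same way, so
\[
 \iota(U_k)/\iota(r^k)\longrightarrow\partial_\nu U(\eta)/\partial_\nu r(\eta).
\]
Comparing with~\eqref{eq:iota}, we find that $M_k$ has a finite positive limit and that $\lim Y_k$ satisfies~\eqref{eq:neumann}. These Cauchy data determine the limit, so the whole sequence converges. Since $t_k$ was an arbitrary convergent sequence, the convergence is locally uniform in $t$ and $\Gamma$ is continuous in $u$. Periodicity follows from~\eqref{eq:neumann} and Lemma~\ref{lem:period}.
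\end{proof}

\subsection{Summation over the zeros}

\begin{prop}\label{prop:cov}
Let $x_k\to z\in\Omega$ and $y_k\to z'\in\Omega\smm\{z\}$. Then, locally uniformly in real $t$,
\begin{equation}\label{eq:C}
 \Cov_t(h(x_k),h(y_k))\longrightarrow\mathcal C(z,z';u)=\frac1\pi\int_\RR\frac{\Gamma(z,z';u+\sigma H(z))}{4\cosh^2(\sigma/2)}\,d\sigma .
\end{equation}
The same holds for $y_k=o_j$ if $\Gamma(z,\cdot\,;\cdot)$ extends continuously to $(\widehat\Omega\smm\{z\})\times\RR^n$. If $y_k\to z$, the covariance tends to infinity.
\end{prop}

\begin{proof}
If $y_k=o_j$, apply the maximum principle inside curves surrounding $B_j$. It shows that $Y_k(o_j)\to\Gamma(z,B_j;u)>0$. So the first two cases can be treated together.

\emph{Step 1: the zeros.} By Lemmas~\ref{lem:zero} and~\ref{lem:X}(iii),
\[
 Z_\varnothing(t+s\delta_x)=C(t)\,e^{ls}\prod_j(e^s+e^{\sigma_j}),\qquad I_j(v):=-\partial_v\sigma_j\in[0,1],
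\]
with $l\in\ZZ$ and distinct real $\sigma_j=\sigma_j(t)$. Hence
\begin{equation}\label{eq:sum}
 \partial_x\partial_y\log Z_\varnothing(t+s\delta_x)=\sum_j\frac{I_j(y)}{4\cosh^2((s-\sigma_j)/2)} .
\end{equation}

By~\eqref{eq:sector}, for $\xi<\eta$ the rational function $e^s\mapsto\Ee^k_{\xi\eta}(t+s\delta_x)$ maps the upper half-plane into its closure. Let $\varrho_j>0$ be its residue in $s$ at $\sigma_j+i\pi$. Convergence of such functions implies vague convergence of their Herglotz measures. So the Stieltjes inversion formula gives
\[
 \sum_j\varrho_j\delta_{\sigma_j}\longrightarrow\tfrac1\pi\Im\Ee^+_{\xi\eta}(t+\sigma\delta_x)\,d\sigma .
\]
By Lemma~\ref{lem:X}(iii), $I_j(y)=\varrho_jY_k(y)/\Im\Ee^+_{\xi\eta}$, evaluated at $t+\sigma_j\delta_x$. Proposition~\ref{prop:Gamma} therefore yields
\begin{equation}\label{eq:vague}
 \sum_jI_j(y)\delta_{\sigma_j}\longrightarrow\tfrac1\pi\Gamma(z,z';u+\sigma H(z))\,d\sigma\qquad\text{vaguely}.
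\end{equation}

If $y_k\to z$, then $I_j(y_k)$ is at least the minimum of $I_j$ near any fixed small circle around $z$. The function $\Gamma$ has no local maximum at a hole, by the maximum principle. So it cannot be bounded, and by B\^ocher's theorem it tends to infinity at $z$. The last claim follows from~\eqref{eq:sum} and Fatou's lemma.

\emph{Step 2: no contribution from infinity.} Consider the tilt $t+\sigma\delta_x+\tau\delta_y$. Fix a smooth $\chi\ge0$ supported in $[-1,1]$. Let $\chi_T\ge0$ equal $1$ on $[-T,T]$ and vanish outside $[-T-1,T+1]$, with the same smooth profile at the ends for all $T\geq1$. Write
\[
 \langle f\rangle=\iint f\,\chi_T'(\sigma)\chi'(\tau)\,d\sigma\,d\tau .
\]
By~\eqref{eq:hirota},
\begin{equation}\label{eq:tested}
 2\langle\log|P|\rangle=\langle\log|X(y)|\rangle+\langle\log Z_{w_xb}Z_{wb_x}\rangle-\langle\log|\partial_\tau N|\rangle .
\end{equation}
We bound the right-hand side from below. The constants do not depend on $T$, and the bounds hold for $k$ large depending on $T$.

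The first term is bounded. Indeed, $\log\Gamma$ is bounded, and by Lemma~\ref{lem:period} the function $\log\Im\Ee^+_{\xi\eta}$ is linear in $(\sigma,\tau)$ up to a bounded error. The second term is non-negative by~\eqref{eq:mono}.

For the third term we claim that, for real $\sigma$, the real rational function $e^\tau\mapsto N$ maps the lower half-plane into a closed half-plane bounded by $\RR$. Add an edge parallel to $e_x$ inside $x$. Put charges $\vartheta\in(0,\pi)$ at $x$ and $\Im\tau\in(-\pi,0)$ at $y$, and move a part $\psi\in[0,\vartheta]$ of the first into the new two-sided face. The proof of Lemma~\ref{lem:zero} gives $Z_\varnothing+\lambda e^{\pm i\psi}Z_{w_xb_x}\ne0$ for all $\lambda>0$, with a fixed sign. Since $N=\pm Z_{w_xb_x}/Z_\varnothing$, letting $\vartheta\to\pi$ proves the claim.

It follows that, for almost every $\sigma$,
\[
 |\partial_\tau N|=e^\tau\Bigl(a+\sum_ia_i(e^\tau-q_i)^{-2}\Bigr),\qquad a,a_i\ge0,
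\]
where the $q_i$ are real zeros of $P$ in the variable $e^\tau$. Let $\tau_1,\dots,\tau_{n(\sigma)}$ be the zeros with $\tau\in[-2,2]$. For $\tau,\tau'\in[-1,1]$ a termwise comparison gives
\[
 \log|\partial_\tau N(\tau)|-\log|\partial_\tau N(\tau')|\le C+2\sum_i\log^+\frac1{|\tau-\tau_i|} .
\]
Since $\int\chi'=0$, we get $|\int\log|\partial_\tau N|\,\chi'\,d\tau|\le C(1+n(\sigma))$. For a unit interval $J$,
\[
 \int_Jn(\sigma)\,d\sigma=\int_{-2}^2\sum_{\sigma_j\in J}I_j(y)\,d\tau,
\]
which is bounded by~\eqref{eq:vague}. So the third term is bounded, and $\langle\log|P|\rangle\ge-C$.

On the other hand, the product formula of Step~1 gives
\[
 \langle\log|P|\rangle=\int\chi(\tau)\sum_jI_j(y)\,k_T(\sigma_j)\,d\tau,\qquad k_T(a)=-\operatorname{p.v.}\!\int\frac{\chi_T'(\sigma)\,d\sigma}{e^{\sigma-a}-1}.
\]
The functions $k_T$ are uniformly bounded. For $|a|>T+1$, integration by parts gives
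\[
 k_T(a)=-\int\frac{\chi_T(\sigma)\,d\sigma}{4\sinh^2((\sigma-a)/2)}\le-c\,e^{T-|a|}.
\]
By~\eqref{eq:vague}, the zeros with $|\sigma_j|\le T+1$ contribute at most $CT$. Therefore
\[
 \limsup_k\int\chi(\tau)\sum_{|\sigma_j|>T+1}I_j(y)\,e^{-|\sigma_j|}\,d\tau\le CTe^{-T}.
\]
Together with~\eqref{eq:sum} and~\eqref{eq:vague}, this proves~\eqref{eq:C} after averaging in $\tau$ against $\chi$. Finally, \eqref{eq:sum} with $x$ and $y$ exchanged gives $|\partial_\tau\Cov|\le\Cov$. So the averaging can be removed by letting $\chi$ concentrate at $0$.
\end{proof}

\begin{lemma}\label{lem:cumulants}
Let $x_k^i\to z_i$ with distinct $z_1,\dots,z_m\in\Omega$, where $m\geq2$. Suppose that $\mathcal C(z_i,z_j;\sum_lt_lH(z_l))=\partial_i\partial_jL(t)$ for $i\ne j$ and a smooth function $L$. Then $\kappa(h(x^1_k),\dots,h(x^m_k))\to\partial_1\cdots\partial_mL(0)$.
\end{lemma}

\begin{proof}
Put $L_k(t)=\log\EE e^{\sum t_ih(x^i_k)}-\sum_i\log\EE e^{t_ih(x_k^i)}$. For $|\Im s|\le\pi/2$, the modulus of~\eqref{eq:sum} is at most twice its value at $\Re s$. By Proposition~\ref{prop:cov} and integration, $L_k$ is uniformly bounded when one variable lies in a fixed ellipse with foci $\pm1$ and the others lie in $[-1,1]$.

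So its Chebyshev coefficients are $O(\varkappa^{\max n_i})$ for some $\varkappa<1$, and $L_k$ is uniformly bounded on a complex neighborhood of $0$. The mixed second derivatives converge on real points, and Vitali's theorem gives the claim.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We construct maps $\Phi_k$ satisfying (E1)--(E3) with $\Omega=\DD$.

\emph{Step 1: additivity.} Take finitely many sequences of cells $v^i_k$, including $x^0_k$. The functions $\Delta_{\xi\eta}\EE h(v^i_k)$ are bounded and monotone in each variable. Along a subsequence they converge almost everywhere to some $\p^i_{\xi\eta}$, and all differences of cumulants of order at least three tend to zero almost everywhere.

Any limit of $\log\Ee^k_{\xi\eta}$ is then a polynomial of degree at most two. Its gradient is bounded for real $t$ by~\eqref{eq:mono}, so it is linear. Hence, for almost all $(\xi,\eta)$,
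\begin{equation}\label{eq:exp}
 \Ee^k_{\xi\eta}(t)\longrightarrow\exp\Bigl(\sum_it_i\p^i_{\xi\eta}\Bigr)\qquad\text{on }\Tt .
\end{equation}

Apply Lemma~\ref{lem:jump}(ii) at $x_k^0$. There $\Im\Ee^+_{\xi\eta}=\exp(\sum t_i\p^i_{\xi\eta})\sin\pi\p^0_{\xi\eta}\neq0$. Since $\crr$ does not depend on $t$,
\[
 \p^i_{\xi\eta}+\p^i_{\xi'\eta'}=\p^i_{\xi'\eta}+\p^i_{\xi\eta'}
\]
almost everywhere, for every $i$. Thus $\p^i_{\xi\eta}$ is a function of $\eta$ minus a function of $\xi$. It lies in $[0,1]$ for $\xi<\eta$ and in $[-1,0]$ for $\xi>\eta$. So both functions agree almost everywhere with one non-decreasing function $\mu_i$, whose total increase is at most one.

By monotonicity in $\xi$ and $\eta$ at real tilts, \eqref{eq:exp} holds with $\p^i_{\xi\eta}=\mu_i(\eta)-\mu_i(\xi)$ at all common continuity points. By non-degeneracy we may take $\mu_0$ to be a homeomorphism of $[0,1]$. We parametrize $\partial\DD$ by $\zeta_\xi=e^{2\pi i\mu_0(\xi)}$. Then~\eqref{eq:rankone} gives
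\[
 \crr=\frac{(\zeta_\eta-\zeta_{\xi'})(\zeta_{\eta'}-\zeta_\xi)}{(\zeta_\eta-\zeta_\xi)(\zeta_{\eta'}-\zeta_{\xi'})} .
\]
We regard $d\mu_i$ as a probability measure on $\partial\DD$, placing any missing mass at $1$.

\emph{Step 2: harmonic measure.} Apply~\eqref{eq:rankone} at an inner face $v_k^i$. It says that $\lambda=e^{2\pi i\mu_i}$ satisfies
\begin{equation}\label{eq:mob}
 \crr\cdot(\lambda(\eta)-\lambda(\xi))(\lambda(\eta')-\lambda(\xi'))=(\lambda(\eta)-\lambda(\xi'))(\lambda(\eta')-\lambda(\xi))
\end{equation}
at its continuity points. Such a function is constant or is a M\"obius function of $\zeta_\xi$. Indeed, if it takes three distinct values, \eqref{eq:mob} determines it. If it takes exactly two, each is taken at least twice, and $\lambda(\xi)=\lambda(\eta)\ne\lambda(\xi')=\lambda(\eta')$ contradicts~\eqref{eq:mob}.

In the constant case $d\mu_i$ is a Dirac mass, as it also is for outer cells. Otherwise $\lambda$ is the boundary map of an automorphism of $\DD$. In all cases $d\mu_i$ is the harmonic measure seen from a point of $\overline\DD$. Define $\Phi_k(v)$ to be a point $z\in\overline\DD$ minimizing
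\[
 \iint\bigl|\Delta_{\xi\eta}\EE h(v)-\hm_{\xi\eta}(z)\bigr|\,d\xi\,d\eta .
\]
Since harmonic measure determines its base point, \eqref{eq:exp} becomes (E3). The statements about outer cells in (E1) are immediate.

\emph{Step 3: small steps.} Let $v_k\to z$ and $v_k'\to z'$ share a vertex. They are joined by a path crossing only edges at that vertex. So $(\partial_v-\partial_{v'})K^{-1}(b,w)$ has rank at most one as a matrix in the boundary vertices $b,w$. In the limit, \eqref{eq:mob} holds for $\lambda(\xi)=\hm_{0\xi}(z)-\hm_{0\xi}(z')$. A non-constant M\"obius function which is real on the circle is unbounded. Hence $\lambda$ is constant and $z=z'$.

\emph{Step 4: density and crossings.} Let $v_k\to z\in\DD$. Let $V$ be a thin connected neighborhood of a simple arc from $z$ to a point of $\partial\DD\smm\{1\}$. We claim that, for large $k$, a path with image in $V$ joins $v_k$ to an outer cell.

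By Runge's theorem there is a harmonic polynomial which is positive at $z$ and negative on $\overline\DD\smm V$. Approximate its boundary values by a step function, and fix $\eta$ with $\zeta_\eta\notin\overline V$. This gives a function $a_0+\sum a_i\Delta_{\xi_i\eta}\EE h$ which, for large $k$, is positive at $v_k$ and negative near $\partial V$. (Near the jump points use monotonicity in $\xi$.) Its ascending path from $v_k$, given by~\eqref{eq:maxneutral}, proves the claim.

Apply the claim to $x_k^0\to0$ and to arcs through prescribed points. This shows that the images become dense, so (E1) holds.

If (E2) failed, we could extend the four ends of two disjoint crossings to outer cells, along disjoint thin neighborhoods of arcs lying outside the rectangle. This would give two disjoint paths with alternating endpoints on the boundary of $G_k$, contradicting planarity.

\emph{Step 5: conclusion.} We have $r_{\xi\xi'}=\hm_{\xi\xi'}$ and $\theta_{\xi\eta}=\pi\hm_{\xi\eta}(z)$. Map $\DD$ to the upper half-plane, with $z\mapsto i$, $\eta\mapsto0$ and $\xi,\xi'\mapsto a,a'$. Then $\cot\theta_{\xi\eta}=-1/a$ and $\partial_\nu r_{\xi\xi'}(0)=\frac1\pi(1/a-1/a')$. So~\eqref{eq:neumann} gives $\partial_\nu\Gamma=1/\pi$, which is the Poisson kernel.

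Thus $\Gamma=\Gg$, and $\mathcal C=\Gg/\pi$ by~\eqref{eq:C}. Lemma~\ref{lem:cumulants} with $L=\frac1\pi\sum_{i<j}t_it_j\Gg(z_i,z_j)$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

We first verify assumption~(1) of Theorem~\ref{thm:B}, in which the faces may coincide. By compactness and dominated convergence, it suffices to treat faces $x^1_k,\dots,x^m_k$ converging to points of $D_{\xi\eta}$, for fixed $\xi,\eta$. Put
\[
 \Lambda_k(t)=\log\Ee^k_{\xi\eta}(t)-\sum_vt_v\Delta_{\xi\eta}\EE h(v).
\]
By normality it is enough to show that $\Lambda_k(t)\to0$ for real $t=\sum t_i\delta_{x^i_k}$. Write $\|t\|=\sum|t_i|$. The second derivatives of $\Lambda_k$ are uniformly bounded for real tilts, and $\Lambda_k$ does not depend on tilts at outer cells.

Fix a small $\rho>0$ and a large integer $J$. Split each $t_i$ into $J$ equal pieces and move the pieces one at a time. A positive piece moves along an ascending path of $\Delta_{\xi\eta}\EE_{t'}h$, where $t'$ is the current tilt, and a negative piece moves along a descending path. If the path reaches an outer cell within distance $\rho$, discard the piece there. Otherwise stop it within distance $\rho$ of its start, and at least $\rho/(4mJ)$ away from all pieces moved earlier.

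Let $\omega(\rho)$ be the modulus of continuity of $\p_{\xi\eta}$ near the limit points. Each move decreases $\Lambda_k$ by at most $|t_i|\omega(\rho)/J+C/J^2+o(1)$. So the final tilt $\tilde t$ satisfies
\[
 \Lambda_k(t)\le\Lambda_k(\tilde t)+\|t\|\,\omega(\rho)+C/J+o(1).
\]

Consider a Taylor coefficient of order at least three of $s\mapsto\Lambda_k(s\tilde t)$. Its terms with distinct pieces tend to zero by assumption~(1) of Theorem~\ref{thm:A}, and the other terms add up to $O(1/J)$. So every limit of this function, as $k\to\infty$ and then $J\to\infty$, is a multiple of $s^2$. It is bounded by $2|s|\,\|t\|$ on $\RR$, so it vanishes. Letting $\rho\to0$ gives $\limsup\Lambda_k(t)\le0$. Exchanging ascending and descending paths gives the opposite bound.

Thus Theorem~\ref{thm:B} applies. By assumption~(3), the maps $\Phi_k$ converge uniformly to the continuous map $\Phi:\overline\DD\to\overline\DD$ determined by $\hm_{\xi\eta}\circ\Phi=\p_{\xi\eta}$. Also by~(3), $\Phi^{-1}(\DD)=\DD$. The map is onto by (E1). It is injective on $\DD$ by assumption~(2) and the last claim of Proposition~\ref{prop:cov}. So it is a homeomorphism of $\DD$. \qed

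\subsection{Proof of Theorem~\ref{thm:C}}

The drawing satisfies (E1) and (E2). Pass to a subsequence along which $\Ee^k_{\xi\eta}(\sum u_j\delta_{o_j})$ converges to some $\Psi_{\xi\eta}(u)$ for all distinct $\xi,\eta\in\Xi$. By assumption~(1), every limit $\Lambda(t,u)$ of $\log\Ee^k_{\xi\eta}(\sum t_i\delta_{x^i_k}+\sum u_j\delta_{o_j})$ satisfies
\[
 \partial_{t_i}\Lambda=H(z_i)\cdot\nabla_u\Lambda+\hm_{\xi\eta}(z_i).
\]
This gives (E3).

\emph{Step 1: the mean of $\Gamma$.} Let a bar denote the average over $u\in\RR^n/\pi Q\ZZ^n$, and put
\[
 \widehat\Gg(z,z')=\Gg(z,z')+H(z)\cdot Q^{-1}H(z').
\]
The average of a periodic holomorphic function is unchanged by an imaginary shift. So Lemma~\ref{lem:period} gives $\overline{\theta_{\xi\eta}}=\pi\int_\xi^\eta\partial_\nu\widehat\Gg(z,z')\,|dz'|$.

Let $\xi'\to\eta$ in~\eqref{eq:neumann}, and let $d$ be the length of the arc $[\xi',\eta]$. Then $\partial_\nu r_{\xi\xi'}(\eta)\sim1/(\pi d)$, and hence $\theta_{\xi'\eta}/(\pi d)\to\partial_\nu\Gamma(z,\eta;u)$, uniformly in $u$. So $\overline\Gamma$ and $\widehat\Gg$ have the same Cauchy data on $B_0$, and $\overline\Gamma=\widehat\Gg$.

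\emph{Step 2: the other Fourier modes.} Third derivatives of $\log Z_\varnothing$ are symmetric. So, as distributions in $u$,
\[
 H(z_3)\cdot\nabla_u\mathcal C(z_1,z_2;u)=H(z_2)\cdot\nabla_u\mathcal C(z_1,z_3;u).
\]
Hence the Fourier coefficient of $\mathcal C(z,\cdot\,;u)$ at a frequency $q\ne0$ is proportional to $q\cdot H$. The same holds for $\Gamma$ by~\eqref{eq:C}, because the Fourier transform of $\cosh^{-2}$ has no real zeros.

It follows that $\Gamma(z,\cdot\,;u)-\widehat\Gg(z,\cdot)$ is a linear combination of the $\hm_j$. In particular Proposition~\ref{prop:cov} applies at the holes. Since $\mathcal C$ is symmetric,
\begin{equation}\label{eq:Sigma}
 \mathcal C(z,z';u)=\tfrac1\pi\Gg(z,z')+H(z)\cdot\Sigma(u)H(z'),
\end{equation}
where the matrix $\Sigma$ is continuous and periodic, and $\overline\Sigma=(\pi Q)^{-1}$.

\emph{Step 3: the heights of the holes.} Put $L_k(u)=\log\EE e^{u\cdot(c-\EE c)}$. By~\eqref{eq:Sigma} at the holes, $\nabla_u\EE_uh(x_k)\to\Sigma(u)H(z)$ locally uniformly. By assumption~(2),
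\[
 \EE_uh(x_k)-\EE h(x_k)=H(x_k)\cdot\nabla L_k(u)+o(1).
\]
Use this at $n$ points where the vectors $H(z)$ are linearly independent. We find that $L_k$ converges to a function $L$ with Hessian $\Sigma$. So $c-\EE c$ converges in law. Along a subsequence on which $\EE c$ converges modulo $\ZZ^n$, the limit law $p$ is supported on a coset of $\ZZ^n$.

Since $\Sigma$ is periodic with mean $(\pi Q)^{-1}$, we have $L(u+\pi Qe_j)=L(u)+u_j+\mathrm{const}$. Comparing Laplace transforms,
\[
 p(c)\,e^{\pi(Qc)_j}=\mathrm{const}\cdot p(c-e_j),\qquad j=1,\dots,n.
\]
So $p(c)\,e^{\frac\pi2c\cdot Qc}$ is the exponential of an affine function. Completing the square shows that $p$ is the centered version of~\eqref{eq:dg} for some shift $c_0$.

Finally, apply Lemma~\ref{lem:cumulants} to the function
\[
 \frac1\pi\sum_{i<j}t_it_j\Gg(z_i,z_j)+L\Bigl(\sum_it_iH(z_i)\Bigr).
\]
Its mixed derivatives at $0$ are the cumulants of the compactified free field with the shift $c_0$. \qed

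\end{document}
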